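\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Square functions without dyadic cubes]{Square functions with general measures: a proof without dyadic cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short deterministic proof of the $Tb$ theorem of Martikainen and Mourgoglou for square functions
with upper doubling measures. An explicit averaging operator reduces the theorem to Schur's test and Vitali's covering lemma.
\end{abstract}

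\maketitle

\section{Introduction}

Equip $\R^n$ with the $\ell^{\infty}$ distance, so that balls are cubes. Throughout, $\mu$ is an upper doubling Borel measure on $\R^n$.
This means that there is a function $\lambda\colon \R^n \times (0,\infty) \to (0,\infty)$, non-decreasing in the second variable, with
\begin{displaymath}
\mu(B(x,r)) \le \lambda(x,r) \qquad \text{and} \qquad \lambda(x,2r) \le C_{\lambda}\lambda(x,r)
\end{displaymath}
for all $x$ and $r$. Fix $\alpha > 0$ and consider the operators
\begin{displaymath}
\theta_t f(x) = \int s_t(x,y)f(y)\,d\mu(y), \qquad t > 0,
\end{displaymath}
whose measurable kernels obey the size estimate
\begin{equation}\label{eq:size}
|s_t(x,y)| \lesssim \frac{t^{\alpha}}{t^{\alpha}\lambda(x,t) + |x-y|^{\alpha}\lambda(x, |x-y|)}
\end{equation}
and, for $|y-z| < t/2$, the H\"older estimate
\begin{equation}\label{eq:hol}
|s_t(x,y) - s_t(x,z)| \lesssim \frac{|y-z|^{\alpha}}{t^{\alpha}\lambda(x,t) + |x-y|^{\alpha}\lambda(x, |x-y|)}.
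\end{equation}

Write $\widehat Q = Q \times (0,\ell(Q))$ for the Carleson box over a cube $Q$ of sidelength $\ell(Q)$.
The subject of this note is the following result of Martikainen and Mourgoglou \cite{MM}.
\begin{thm}\label{thm:main}
Let $b \in L^{\infty}(\mu)$, and suppose that all cubes $Q \subset \R^n$ satisfy
\begin{equation}\label{eq:car}
\Big| \int_Q b \,d\mu \Big| \gtrsim \mu(Q) \qquad \text{and} \qquad
\iint_{\widehat Q} |\theta_t b(x)|^2\,d\mu(x) \frac{dt}{t} \lesssim \mu(3Q).
\end{equation}
Then every $f \in L^2(\mu)$ satisfies
\begin{equation}\label{eq:SF}
\iint_{\R^{n+1}_+} |\theta_t f(x)|^2\,d\mu(x)\frac{dt}{t} \lesssim \|f\|_{L^2(\mu)}^2.
\end{equation}
\end{thm}
\begin{cor}\label{cor:main}
The bound \eqref{eq:SF} holds provided that, for all cubes $Q$,
\begin{displaymath}
\iint_{\widehat Q} |\theta_t \chi_Q(x)|^2\,d\mu(x) \frac{dt}{t} \lesssim \mu(Q).
\end{displaymath}
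\end{cor}
For Lebesgue measure these criteria go back to Christ--Journ\'e \cite{CJ} and Semmes \cite{S}. The proof in \cite{MM} belongs to the
dyadic-probabilistic theory of Nazarov--Treil--Volberg \cite{NTV}. It uses random grids, good Whitney regions, $b$-adapted martingale
differences, a matrix estimate from \cite{HM}, and a splitting into four cases by the relative position of two cubes.
The later local $Tb$ theorems for square functions in \cite{MMO}, \cite{LM} and \cite{MMV} also rely on random grids.
Tolsa \cite{To} developed a non-homogeneous Littlewood--Paley theory without probability, for power bounded measures. It rests on a delicate
construction of an approximation of the identity from generations of doubling cubes.

Our proof uses none of this machinery. Its outline is the classical one, see \cite{CJ} and \cite{S}. Following Coifman and Meyer \cite{CM}, one subtracts
$(\theta_t 1)P_t$ from $\theta_t$, where $P_t$ is an averaging operator, and treats the difference by almost orthogonality in the manner of Cotlar and Stein.
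Following Semmes, one uses the same device to pass from $\theta_t b$ to $\theta_t 1$.

What appears to be new is a choice of $P_t$ that makes this outline work without doubling. We write the majorant in \eqref{eq:size}, up to constants, as a
superposition of indicators of balls, and divide it by its total mass $m_t(x)$. (Normalizing by the mass is familiar from Coifman's construction in \cite{DJS}.)
This mass can be arbitrarily small, but $|\theta_t 1| \lesssim m_t$, so the product $(\theta_t 1)P_t$ still has a good kernel.
Moreover, the slowly decaying tail forces $P_t$ to be dominated by a maximal function with an enlarged ball in the denominator, as in \cite{NTV2}. This
absorbs the factor $3$ in \eqref{eq:car}. The only results we use without proof are Schur's test, Vitali's lemma for finitely many balls
and the Marcinkiewicz interpolation theorem.

\begin{rem}
We work with open balls and cubes. Hypotheses stated for closed or half-open cubes pass to open ones by exhaustion from the inside.
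We may also suppose that $\mu \ne 0$ and that $\lambda$ is a Borel function. Indeed,
$\sup_{j \ge 0} C_{\lambda}^{-j}\mu(B(x,2^jr))$ is lower semicontinuous and has all the properties required of $\lambda(x,r)$.
It is at most $\lambda(x,r)$, so \eqref{eq:size} and \eqref{eq:hol} remain true with it in place of $\lambda$.
\end{rem}

\begin{rem}
The proof uses no property of $\R^n$ beyond the triangle inequality and separability. Hence the constants do not depend on $n$, and
Theorem \ref{thm:main} holds in any separable metric space, geometrically doubling or not, if cubes are read as balls with $\ell(B(x,r)) = 2r$.
To allow $\mu(\kappa Q)$, $\kappa > 3$, in \eqref{eq:car}, replace $9$ by $3\kappa$ in the proof of Lemma \ref{lem:emb}.
\end{rem}

\section{Proof of the main theorem}

\subsection{The averaging operators}
Let $a$ be either of the functions $1$ and $b$. For a ball $B$ put $\langle a \rangle_B = \mu(B)^{-1}\int_B a\,d\mu$, with
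$\langle a \rangle_B = 1$ if $\mu(B) = 0$. Thus $|\langle a \rangle_B| \gtrsim 1$. Define
\begin{displaymath}
w_t(x,r) = \frac{t^{\alpha}}{r^{1+\alpha}\lambda(x,r)}, \qquad
k_t^a(x,y) = \int_t^{\infty} \frac{\chi_{B(x,r)}(y)}{\langle a \rangle_{B(x,r)}}\, w_t(x,r)\,dr,
\end{displaymath}
and abbreviate $k_t = k_t^1$. The weight $w_t(x,r)$ decreases in $r$, and $w_t(x,2r) \gtrsim w_t(x,r)$. By Fubini's theorem, the number
\begin{displaymath}
m_t(x) := \int k_t^a(x,y)a(y)\,d\mu(y) = \int_t^{\infty} \mu(B(x,r))\,w_t(x,r)\,dr \in (0, 1/\alpha]
\end{displaymath}
is the same for both choices of $a$. Our averaging operators are
\begin{displaymath}
P_t^a f(x) = \frac{1}{m_t(x)} \int k_t^a(x,y)f(y)\,d\mu(y), \qquad \text{so that} \quad P_t^a a = 1.
\end{displaymath}

Set $\eps = \min(\alpha/2, 1)$. We need two integral bounds for $k_t$. First,
\begin{equation}\label{eq:row}
\int \Big(1 + \frac{|x-y|}{t}\Big)^{\eps} k_t(x,y)\,d\mu(y) \le \int_t^{\infty} \Big(\frac{2r}{t}\Big)^{\eps} \Big(\frac{t}{r}\Big)^{\alpha}\,\frac{dr}{r} \lesssim 1.
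\end{equation}
Second, if $x \in B(y,r)$, then $\mu(B(y,r)) \le \mu(B(x,2r)) \le C_{\lambda}\lambda(x,r)$. Therefore
\begin{equation}\label{eq:col}
\int k_t(x,y)\,d\mu(x) = \int_t^{\infty} \Big(\frac{t}{r}\Big)^{\alpha} \int_{B(y,r)} \frac{d\mu(x)}{\lambda(x,r)}\,\frac{dr}{r} \le \frac{C_{\lambda}}{\alpha}.
\end{equation}

\subsection{Admissible kernels}
Call a kernel $q_t$, and the operators $T_t f(x) = \int q_t(x,y)f(y)\,d\mu(y)$, \emph{admissible} if for all $x$, $y$, $z$ and $t$ we have
\begin{align}
|q_t(x,y)| &\lesssim k_t(x,y), \label{eq:A1}\\
|q_t(x,y) - q_t(x,z)| &\lesssim \Big(\frac{|y-z|}{t}\Big)^{\eps} \big[k_t(x,y) + k_t(x,z)\big]. \label{eq:A2}
\end{align}
Admissibility is preserved by sums and by multiplication with bounded measurable functions of $(x,t)$.

\begin{lem}\label{lem:adm}
The kernels $s_t$ and $k_t^a$ are admissible.
\end{lem}
\begin{proof}
For $|y-z| \ge t/2$ the bound \eqref{eq:A2} follows from \eqref{eq:A1}, so let $|y-z| < t/2$. With $\rho = \max(t,|x-y|)$ we have
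\begin{displaymath}
k_t(x,y) \ge \int_{\rho}^{2\rho} w_t(x,r)\,dr \gtrsim \rho\, w_t(x,\rho) = \frac{t^{\alpha}}{\rho^{\alpha}\lambda(x,\rho)}.
\end{displaymath}
The denominator in \eqref{eq:size} and \eqref{eq:hol} is at least $\rho^{\alpha}\lambda(x,\rho)$, and this settles the claim for $s_t$.

Clearly $|k_t^a| \lesssim k_t$. To check \eqref{eq:A2}, assume by symmetry that $\rho' = \max(t,|x-z|) \ge \rho$. Since $\rho' - \rho \le |y-z|$,
\begin{displaymath}
|k_t^a(x,y) - k_t^a(x,z)| \lesssim \int_{\rho}^{\rho'} w_t(x,r)\,dr \le |y-z|\,w_t(x,\rho) \lesssim \frac{|y-z|}{t}\,k_t(x,y). \qedhere
\end{displaymath}
\end{proof}

We also record the usual localization estimate, which appears in \cite{MM} as well. Let $T_t$ be admissible and $g \in L^{\infty}(\mu)$.
If $x \in Q$ and $y \notin 3Q$, then $|x-y| \ge \ell(Q)$. So \eqref{eq:row} gives
$|T_t(g\chi_{(3Q)^c})(x)| \lesssim (t/\ell(Q))^{\eps}\|g\|_{\infty}$ for $x \in Q$, and hence
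\begin{equation}\label{eq:loc}
\iint_{\widehat Q} |T_t g|^2\,d\mu\frac{dt}{t} \lesssim \iint_{\widehat Q} |T_t(g\chi_{3Q})|^2\,d\mu\frac{dt}{t} + \|g\|_{\infty}^2\,\mu(Q).
\end{equation}

\subsection{The case $T_t 1 = 0$}
Recall Schur's test: if $\int |H(x,z)|\,d\mu(z) \le A_1$ for all $x$ and $\int |H(x,z)|\,d\mu(x) \le A_2$ for all $z$, then the operator with
kernel $H$ has norm at most $(A_1A_2)^{1/2}$ on $L^2(\mu)$. In particular, by \eqref{eq:row} and \eqref{eq:col}, admissible operators
are bounded on $L^2(\mu)$ uniformly in $t$. In this subsection, norms and inner products refer to $L^2(\mu)$.

\begin{lem}\label{lem:canc}
If $T_t$ is admissible and $T_t 1(x) = 0$ for all $x$ and $t$, then
\begin{displaymath}
\int_0^{\infty} \|T_t f\|^2\,\frac{dt}{t} \lesssim \|f\|^2, \qquad f \in L^2(\mu).
\end{displaymath}
\end{lem}
\begin{proof}
Let $u \le t$. Since $T_u 1 = 0$, the kernel of $T_tT_u^*$ can be written in two ways:
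\begin{align*}
H(x,z) &= \int q_t(x,y)\overline{q_u(z,y)}\,d\mu(y) \\
&= \int [q_t(x,y) - q_t(x,z)]\,\overline{q_u(z,y)}\,d\mu(y).
\end{align*}
The first formula, together with \eqref{eq:col} and \eqref{eq:row}, gives $\int |H(x,z)|\,d\mu(z) \lesssim 1$.
In the second formula we apply \eqref{eq:A2}, integrate in $x$ by \eqref{eq:col}, and then in $y$ by \eqref{eq:row}:
\begin{displaymath}
\int |H(x,z)|\,d\mu(x) \lesssim \int \Big(\frac{|y-z|}{t}\Big)^{\eps} k_u(z,y)\,d\mu(y) \lesssim \Big(\frac{u}{t}\Big)^{\eps}.
\end{displaymath}
By Schur's test and by taking adjoints, $\|T_tT_u^*\| \lesssim \min(u/t,t/u)^{\eps/2}$ for all $t, u > 0$.

Fix $N > 1$, let $t$ and $u$ range over $(1/N,N)$, and put
\begin{displaymath}
I = \int \|T_t f\|^2\,\frac{dt}{t} < \infty, \qquad h = \int T_t^*T_t f\,\frac{dt}{t}.
\end{displaymath}
Schur's test for the measure $dt/t$ shows that
\begin{align*}
\|h\|^2 &= \iint \langle T_tT_u^*T_u f, T_t f\rangle\,\frac{du}{u}\frac{dt}{t} \\
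&\lesssim \iint \min\Big(\frac{u}{t},\frac{t}{u}\Big)^{\eps/2} \|T_u f\|\,\|T_t f\|\,\frac{du}{u}\frac{dt}{t} \lesssim I.
\end{align*}
Thus $I = \langle h,f\rangle \lesssim I^{1/2}\|f\|$, and we let $N \to \infty$.
\end{proof}

\subsection{The Carleson embedding}
\begin{lem}\label{lem:emb}
Let $\nu$ be a Borel measure on $\R^{n+1}_+$ with $\nu(\widehat Q) \lesssim \mu(3Q)$ for all cubes $Q$. Then
\begin{displaymath}
\iint_{\R^{n+1}_+} |P_t^1 f(x)|^2\,d\nu(x,t) \lesssim \|f\|_{L^2(\mu)}^2, \qquad f \in L^2(\mu).
\end{displaymath}
\end{lem}
\begin{proof}
We have $|P_t^1 f(x)| \le \|f\|_{\infty}$. By Marcinkiewicz interpolation, it suffices to show that $f \mapsto P_t^1 f(x)$ is bounded from $L^1(\mu)$ to $L^{1,\infty}(\nu)$.

Since $w_t(x,r) \lesssim w_t(x,9r)$, the substitution $r \mapsto 9r$ yields a constant $C_0$ such that
\begin{displaymath}
\int_t^{\infty} \mu(B(x,9r))\,w_t(x,r)\,dr \le C_0\, m_t(x).
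\end{displaymath}
On the other hand,
\begin{displaymath}
m_t(x)\,|P_t^1 f(x)| \le \int_t^{\infty} \Big(\int_{B(x,r)} |f|\,d\mu\Big) w_t(x,r)\,dr.
\end{displaymath}
Let $\tau > 0$. Comparing the two displays, we see that if $|P_t^1 f(x)| > C_0\tau$, then some ball $B = B(x,r)$ with $r > t$ satisfies
\begin{equation}\label{eq:heavy}
\int_B |f|\,d\mu > \tau\mu(9B).
\end{equation}
So the set $\{(x,t)\colon |P_t^1 f(x)| > C_0\tau\}$ is covered by the boxes $\widehat B$ over the balls with property \eqref{eq:heavy}.
These boxes are open, so countably many of them suffice. It is therefore enough to bound the measure of a finite union of them.

By Vitali's lemma, a finite family of such balls contains disjoint balls $B_i$ such that every member $B$ meets some $B_i$ of at least its own radius.
Then $\widehat B \subset \widehat{3B_i}$, and the union of the boxes has $\nu$-measure at most
\begin{displaymath}
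\sum_i \nu\big(\widehat{3B_i}\big) \lesssim \sum_i \mu(9B_i) \le \frac{1}{\tau}\sum_i \int_{B_i} |f|\,d\mu \le \frac{\|f\|_{L^1(\mu)}}{\tau}. \qedhere
\end{displaymath}
\end{proof}

\subsection{The general case}
For $a \in \{1,b\}$ define
\begin{displaymath}
U_t^a f = (P_t^a 1)\,\theta_t f - (\theta_t 1)\,P_t^a f.
\end{displaymath}
Evidently $U_t^a 1 = 0$. The kernel of $U_t^a$ is
\begin{displaymath}
P_t^a 1(x)\, s_t(x,y) - \frac{\theta_t 1(x)}{m_t(x)}\, k_t^a(x,y).
\end{displaymath}
Both coefficients are bounded, because $|k_t^a| \lesssim k_t$, $|s_t| \lesssim k_t$ and $\int k_t(x,y)\,d\mu(y) = m_t(x)$.
Hence $U_t^a$ is admissible by Lemma \ref{lem:adm}, and Lemma \ref{lem:canc} gives
\begin{equation}\label{eq:U}
\iint_{\R^{n+1}_+} |U_t^a f|^2\,d\mu\frac{dt}{t} \lesssim \|f\|_{L^2(\mu)}^2.
\end{equation}

First take $a = b$. As $P_t^b b = 1$, we have
\begin{displaymath}
\theta_t 1 = (P_t^b 1)\,\theta_t b - U_t^b b.
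\end{displaymath}
Apply the hypothesis \eqref{eq:car} to the first term, and \eqref{eq:loc} followed by \eqref{eq:U} to the second. This shows that the measure
$d\nu = |\theta_t 1(x)|^2\,d\mu(x)\,dt/t$ satisfies
\begin{displaymath}
\nu(\widehat Q) \lesssim \mu(3Q) + \|b\chi_{3Q}\|_{L^2(\mu)}^2 + \|b\|_{\infty}^2\,\mu(Q) \lesssim \mu(3Q).
\end{displaymath}

Next take $a = 1$. As $P_t^1 1 = 1$, we have
\begin{displaymath}
\theta_t f = U_t^1 f + (\theta_t 1)\,P_t^1 f.
\end{displaymath}
The first term is controlled by \eqref{eq:U}, and the second by Lemma \ref{lem:emb} with the measure $\nu$.
This proves \eqref{eq:SF}, and with it Theorem \ref{thm:main}.

Finally, under the hypothesis of Corollary \ref{cor:main}, the estimate \eqref{eq:loc} gives
\begin{displaymath}
\iint_{\widehat Q} |\theta_t 1|^2\,d\mu\frac{dt}{t} \lesssim \iint_{\widehat{3Q}} |\theta_t \chi_{3Q}|^2\,d\mu\frac{dt}{t} + \mu(Q) \lesssim \mu(3Q),
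\end{displaymath}
so Theorem \ref{thm:main} applies with $b = 1$. \qed

\end{document}
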